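\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\CP}{{\mathbb{C}\mathrm{P}}}
\newcommand{\IF}{{\mathcal{IF}}}
\newcommand{\IT}{{\mathcal{IT}}}
\DeclareMathOperator{\coker}{coker}

\title{String cohomology of complex projective spaces\\
via integer valued polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

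\begin{document}
\maketitle

\begin{abstract}
Let the circle group $\TT$ act on the free loop space $L\CP^r$ by
rotating the loops. B\"okstedt and Ottosen determined the
$H^*(B\TT;\FF_p)$-module $H^*(L\CP^r_{h\TT};\FF_p)$ for all $r\geq 1$
and all primes $p$, and deduced that $E_3=E_\infty$ in the Serre
spectral sequence. We give a short elementary proof, which also yields
the module with integer coefficients. The cohomology appears as the
kernel and cokernel of a difference operator on a ring of polynomials.
\end{abstract}

\section{Introduction}

Let $LX$ denote the space of continuous loops $S^1\to X$. Rotation of
loops is an action of the circle group $\TT$, and the cohomology of the
Borel construction $LX_{h\TT}=E\TT\times_\TT LX$ is called the string
cohomology of $X$. B\"okstedt and Ottosen \cite{BO} computed it for
$X=\CP^r$, with coefficients in $\FF_p$, as a module over
$H^*(B\TT;\FF_p)=\FF_p[u]$. Our aim is to give a simple proof of their
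theorem, for every $r\geq 1$ and every prime $p$.

The computation was motivated by topological cyclic homology, string
topology and closed geodesics. The proof in \cite{BO} plays the Morse
spectral sequence of the energy function against the Serre spectral
sequence. It needs the equivariant cohomology of the spaces of
geodesics, a localization theorem for the iteration map, and a
computation of non-abelian derived functors.

The shortest earlier approach known to us goes through cyclic homology.
Jones' theorem \cite{Jones} identifies the string cohomology of a simply
connected space with the negative cyclic homology of its cochains. One
then needs formality of the cochains of $\CP^r$ over $\FF_p$, and
finally the cyclic homology of a truncated polynomial algebra (compare
\cite{HM} for the ungraded case). Westerland \cite{Westerland} took this
route for $p=2$, and obtained the Poincar\'e series and the collapse
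from the Batalin--Vilkovisky structure on Hochschild cohomology.

The proof below needs neither Morse theory nor a cochain model, and it
does not assume that the cohomology of $L\CP^r$ is known. Apart from
textbook facts on fibrations, its only topological input is that
$H^*(\Omega S^{2r+1};\ZZ)$ is a divided power algebra. We work over the
integers, and the prime $p$ enters only when we read off the answer. So
we also obtain the higher torsion, which was asked for in the
introduction of \cite{BO}.

Here is an outline. Up to homotopy, $L\CP^r$ is the mapping torus of a
homeomorphism $\sigma$ of $LS^{2r+1}/U(1)$. The Borel cohomology of this
quotient contains a class $x$ of degree two with $\sigma^*x=x+u$, and we
show that it has the $\ZZ[u]$-basis
\[
b_w=\frac{x(x-u)\cdots(x-(w-1)u)}{k!\,u^k},\qquad
w\geq 0,\quad k=\Big\lfloor \frac{w}{r+1}\Big\rfloor .
\]
The operator $\sigma^*-1$ takes $b_w$ to a multiple of $b_{w-1}$, so the
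Wang sequence gives the result. The real work is to justify the
denominators. For this we let the maximal torus of $U(r+1)$ act as well.
Restriction to the loops $z\mapsto z^me_i$ shows that every class is an
integer valued polynomial. Newton interpolation bounds the denominators
of such polynomials, and the divided powers force the bound to be
attained.

Several of these ideas have a history. The universal cover of $L\CP^r$,
with a deck transformation that shifts $x$ by $u$, comes from Givental's
work on equivariant Floer theory \cite{Givental}; see also
\cite{IritaniFloer}. Iritani \cite{IritaniCover} computed the real Borel
cohomology of such covers by iterated integrals. Describing equivariant
cohomology by restriction to small orbits is the method of
Chang--Skjelbred \cite{CS} and Goresky--Kottwitz--MacPherson \cite{GKM}.
Harada, Henriques and Holm \cite{HHH} applied it over the integers to
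based loop groups such as $\Omega SU(2)$. The interpolation argument is
a variant of the classical proof that the binomial coefficients span the
integer valued polynomials \cite{CC}. We use no results from these
works.

Section \ref{sec:Polynomials} contains the interpolation lemma. In
section \ref{sec:Sphere} we apply it to $LS^{2r+1}$ and construct the
basis $b_w$. In section \ref{sec:Wang} we pass to $L\CP^r$. In section
\ref{sec:Main} we deduce both forms of the main theorem of \cite{BO},
which are theorems \ref{th:main} and \ref{th:main2} below.

{\em Notation}: Throughout, $r\geq 1$ and $n=r+1$. We write $S$ for the
unit sphere in $\CC^n$, $e_0,\dots,e_r$ for the standard basis, and
$\NN=\{1,2,\dots\}$. For a $G$-space $X$ we put $H_G^*(X)=H^*(X_{hG})$.
Coefficients are integers unless others are displayed. The falling
factorials $[y]_k=y(y-u)\cdots(y-(k-1)u)$, with $[y]_0=1$, satisfy
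\begin{equation}\label{eq:falling}
[y+u]_k-[y]_k=ku\,[y]_{k-1}\quad (k\geq 1),\qquad
[mu]_k=\binom mk k!\,u^k\quad (m\in\ZZ).
\end{equation}

\section{Integer valued polynomials}
\label{sec:Polynomials}

We begin with the algebra. Consider the rings
\[
R=\ZZ[u,x_0,\dots,x_r]\ \subseteq\ P=\QQ[u,u^{-1}][x_0,\dots,x_r],
\]
graded so that $u$ and the $x_i$ have degree $2$.

\begin{definition}
An element $g\in P$ is {\em integer valued} if $g|_{x_i=mu}\in R$ for
every $i$ and every $m\in\ZZ$. Here only the one variable $x_i$ is
substituted. These elements form a graded ring $B$ with
$R\subseteq B\subseteq P$.
\end{definition}

For $k\geq 0$ and $a=(a_0,\dots,a_r)\in\ZZ^n$ put
\[
g_{k,a}=\frac{1}{k!\,u^k}\prod_{i=0}^r[x_i-a_iu]_k,\qquad g_k=g_{k,0}.
\]
These elements have degree $2rk$. They lie in $B$ by the second formula
of \eqref{eq:falling}.

\begin{lemma}\label{le:Newton}
The elements $g_0,g_1,g_2,\dots$ generate $B$ as an $R$-module.
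\end{lemma}

\begin{proof}
Expand $g\in B$ as
\[
g=\sum_{J=(j_0,\dots,j_r)}c_J\,[x_0]_{j_0}\cdots[x_r]_{j_r},
\qquad c_J\in\QQ[u,u^{-1}].
\]
Fix $J$ and let $k$ be its smallest entry. We show that the term indexed
by $J$ lies in $Rg_k$. By symmetry we may assume that $k=j_0$. Take the
$k$th difference of $g$ in the variable $x_0$, with step $u$, and
evaluate at $x_0=0$. By \eqref{eq:falling} this gives
\[
\sum_{m=0}^k(-1)^{k-m}\binom km\, g|_{x_0=mu}
=\sum_{l_1,\dots,l_r}k!\,u^kc_{(k,l_1,\dots,l_r)}\,
[x_1]_{l_1}\cdots[x_r]_{l_r}.
\]
The left hand side lies in $\ZZ[u,x_1,\dots,x_r]$, and the products
$[x_1]_{l_1}\cdots[x_r]_{l_r}$ form a $\ZZ[u]$-basis of this ring. Hence
$k!\,u^kc_J\in\ZZ[u]$. Since $[x_i]_k$ divides $[x_i]_{j_i}$ in $R$ for
every $i$, the term lies in $Rg_k$.
\end{proof}

\section{Borel cohomology of loops on the sphere}
\label{sec:Sphere}

In this section we identify $B$ with a cohomology ring. Let
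$T\subseteq U(n)$ be the group of diagonal matrices $t=(t_0,\dots,t_r)$,
and let $D\subseteq T$ be the circle of scalar matrices. The group
$T\times\TT$ acts on $LS$ by
\[
((t,\zeta)c)(z)=t\,c(\zeta^{-1}z).
\]
We identify the cohomology of its classifying space with $R$, where
$x_i$ and $u$ are the Euler classes of the characters $t_i$ and $\zeta$.
For the subgroup $D\times\TT$ the corresponding ring is $\ZZ[u,x]$, and
each $x_i$ restricts to $x$. Put
\[
A=H^*_{T\times\TT}(LS),\qquad M=H^*_{D\times\TT}(LS).
\]
Restriction gives ring maps $A\to M\to H^*(\Omega S)$. We write
$\epsilon$ for either of the two maps to $H^*(\Omega S)$. It annihilates
$u$, $x$ and the $x_i$.

Recall that $H^*(\Omega S)$ has a $\ZZ$-basis
$\gamma_0=1,\gamma_1,\gamma_2,\dots$, where $\gamma_k$ has degree $2rk$
and $\gamma_1^k=k!\,\gamma_k$
\cite[proposition 3.22 and theorem 4J.1]{Hatcher}.

\begin{lemma}\label{le:free}
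Both $A$ and $M$ are free $\ZZ[u]$-modules of finite type, concentrated
in even degrees. Moreover:
\begin{enumerate}
\item The $R$-module $A$ is generated by classes $\omega_k\in A^{2rk}$,
$k\geq 0$, with $\omega_0=1$ and $\epsilon(\omega_k)=\gamma_k$.
\item The product $x_0\cdots x_r$ is divisible by $u$ in $A$.
\item Let $y_{k,j}\in M^{2(rk+j)}$, for $k\geq0$ and $0\leq j\leq r$,
satisfy $\epsilon(y_{k,0})=\pm\gamma_k$ and
$y_{k,j}\equiv x^jy_{k,0}$ modulo $u$. Then the $y_{k,j}$ form a
$\ZZ[u]$-basis of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a space {\em even} if its homology is free, of finite type, and
zero in odd degrees. If a fibration has even fiber and even, simply
connected base, its Serre spectral sequence collapses for degree
reasons. So the total space is even, restriction to the fiber is onto,
and homogeneous lifts of a basis of the cohomology of the fiber form a
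basis over the cohomology of the base (Leray--Hirsch).

Let $K$ be $T$ or $D$. The space $S_{hK}$ is simply connected, and it is
even because the Gysin sequence gives
\[
H_T^*(S)=\ZZ[x_0,\dots,x_r]/(x_0\cdots x_r),\qquad
H_D^*(S)=\ZZ[x]/(x^{n}).
\]
Apply the first paragraph successively to the fibrations
\[
\Omega S\to LS_{hK}\to S_{hK},\qquad
LS_{hK}\to LS_{h(K\times\TT)}\to B\TT ,
\]
of which the first is induced by evaluation at $1$. It shows that
$H_K^*(LS)$ is free over $H_K^*(S)$ on any lifts of the classes
$\pm\gamma_k$. The second shows that $H^*_{K\times\TT}(LS)$ is free over
$\ZZ[u]$ on any lifts of a basis of $H_K^*(LS)$, and that its quotient
by $u$ is $H_K^*(LS)$. All the statements follow.
\end{proof}

The next theorem is the main step of the proof.

\begin{theorem}\label{th:sphere}
The map $R\to A$ extends to an isomorphism of graded rings $B\cong A$.
Under this isomorphism $\epsilon(g_{k,a})=\pm\gamma_k$ for all $k$ and
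$a$.
\end{theorem}

\begin{proof}
We first place $A$ and $P$ in a common ring. The orbit of the loop
$z\mapsto z^me_i$ is a circle on which $T\times\TT$ acts by the
character $t_i\zeta^{-m}$. So restriction to this orbit is a map of
$R$-algebras
\[
\rho_{i,m}:A\to R/(x_i-mu)=\ZZ[u,x_l\mid l\neq i].
\]
Since $A$ is free over $\ZZ[u]$, it is a subring of
$A'=A\otimes_{\ZZ[u]}\QQ[u,u^{-1}]$. The map $R\to A$ extends to
$P\to A'$, and the composite of this map with the extension of
$\rho_{i,m}$ is the substitution $x_i=mu$. A polynomial which vanishes
under all these substitutions is zero. Thus $P$ is also a subring of
$A'$. As $\rho_{i,m}$ takes $A$ to polynomials with integer
coefficients, we have
\begin{equation}\label{eq:upper}
A\cap P\subseteq B.
\end{equation}

Next we use the divided powers. By lemma \ref{le:free}, the element
$g_1=x_0\cdots x_r/u$ lies in $A$. Write $\epsilon(g_1)=q\gamma_1$ with
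$q\in\ZZ$. The difference $g_{1,a}-g_1$ lies in $R$ and has degree
$2r>0$, so $g_{1,a}\in A$ and $\epsilon(g_{1,a})=q\gamma_1$ for all $a$.
Therefore
\begin{equation}\label{eq:lower}
k!\,g_{k,a}=\prod_{l=0}^{k-1}g_{1,a+(l,\dots,l)}\in A,\qquad
\epsilon(k!\,g_{k,a})=k!\,q^k\gamma_k .
\end{equation}

Put $A_{<k}=\sum_{l<k}R\omega_l$. An element of $A^{2rk}$ is an integer
multiple of $\omega_k$ plus an element of $A_{<k}$, and $\epsilon$
vanishes on the degree $2rk$ part of $A_{<k}$. So \eqref{eq:lower} gives
\begin{equation}\label{eq:leading}
k!\,(g_k-q^k\omega_k)\in A_{<k}.
\end{equation}
Since $g_1\notin R=A_{<1}$, the case $k=1$ shows that $q\neq 0$.

We now prove by induction that $A_{<k}=\sum_{l<k}Rg_l$. This holds for
$k=1$. Assume it for some $k\geq 1$. Then $\omega_k\in P$ by
\eqref{eq:leading}, and hence $\omega_k\in B$ by \eqref{eq:upper}. Since
$\omega_k$ has degree $2rk$, lemma \ref{le:Newton} gives
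\[
\omega_k=sg_k+y,\qquad s\in\ZZ,\quad y\in A_{<k}.
\]
Multiply by $k!$ and apply $\epsilon$. By \eqref{eq:lower} we get
$1=sq^k$. So $s=\pm1$, which completes the induction, and also
$q=\pm 1$.

It follows that $A=\sum_kRg_k=B$. The formula for $\epsilon(g_{k,a})$
follows from \eqref{eq:lower}.
\end{proof}

\begin{corollary}\label{cor:basis}
The $\ZZ[u]$-module $M$ has a basis $b_0,b_1,b_2,\dots$ with the
following property. If $w=nk+j$ with $0\leq j\leq r$, then $b_w$ has
degree $2(rk+j)$ and
\[
k!\,u^k\,b_w=[x]_w .
\]
\end{corollary}

\begin{proof}
Let $b_{nk}\in M$ be the restriction of $g_{k,a}\in A$ for
$a=(0,k,2k,\dots,rk)$. Then $\epsilon(b_{nk})=\pm\gamma_k$ and
\[
k!\,u^k\,b_{nk}=\prod_{i=0}^r[x-iku]_k=[x]_{nk}.
\]
Put $b_{nk+j}=[x-nku]_j\,b_{nk}$ and apply part 3 of lemma
\ref{le:free}.
\end{proof}

\section{The Wang sequence}
\label{sec:Wang}

We now pass from the sphere to the projective space. The circle $D$ acts
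freely on $LS$, so the $\TT$-space $Y=LS/D$ has $H^*_\TT(Y)=M$. Define a
homeomorphism $\sigma$ of $LS$ by $(\sigma c)(z)=z\,c(z)$. For
$(t,\zeta)\in D\times\TT$ we have
\[
\sigma((t,\zeta)c)=(t\zeta,\zeta)\,\sigma(c).
\]
Thus $\sigma$ induces a $\TT$-equivariant homeomorphism of $Y$. The
automorphism $(t,\zeta)\mapsto(t\zeta,\zeta)$ pulls the character $t$
back to $t\zeta$, so the ring map $\sigma^*:M\to M$ satisfies
$\sigma^*u=u$ and $\sigma^*x=x+u$. Put $\Delta=\sigma^*-1$.

\begin{lemma}\label{le:Delta}
We have $\Delta b_0=0$, and for $w\geq 1$
\[
\Delta b_w=
\begin{cases}
wu\,b_{w-1}, & n\nmid w,\\
n\,b_{w-1}, & n\mid w.
\end{cases}
\]
\end{lemma}

\begin{proof}
The first formula holds since $b_0=1$. Let $w=nk+j\geq 1$ with
$0\leq j\leq r$. By corollary \ref{cor:basis} and \eqref{eq:falling},
\[
k!\,u^k\Delta b_w=wu\,[x]_{w-1}.
\]
If $j>0$, then $[x]_{w-1}=k!\,u^kb_{w-1}$. If $j=0$, then $w=nk$ and
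$[x]_{w-1}=(k-1)!\,u^{k-1}b_{w-1}$. In both cases we may cancel
$k!\,u^k$, since $M$ is free over $\ZZ[u]$.
\end{proof}

\begin{proposition}\label{pr:Wang}
Let $\Lambda$ be $\ZZ$ or $\FF_p$, and let $\Delta$ act on
$M\otimes\Lambda$. As graded $\Lambda[u]$-modules,
\[
H^{\mathrm{even}}(L\CP^r_{h\TT};\Lambda)\cong\ker\Delta,\qquad
H^{\mathrm{odd}}(L\CP^r_{h\TT};\Lambda)\cong\Sigma\coker\Delta ,
\]
where $\Sigma$ raises degrees by one.
\end{proposition}

\begin{proof}
The Hopf map induces a principal $LU(1)$-bundle $LS\to L\CP^r$. Indeed,
each loop has a lift $c$, because principal circle bundles over $S^1$
are trivial. Nearby loops $\ell$ are then lifted continuously by
projecting $c(z)$ orthogonally to the line $\ell(z)$ and normalizing.

So $Y\to L\CP^r$ is a bundle with fiber $LU(1)/U(1)$. The components of
the fiber are contractible and are indexed by the winding number. The
map $\sigma$ preserves each fiber and raises the winding number by one.
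Hence the mapping torus $Y_\sigma$ of $\sigma:Y\to Y$ is a bundle over
$L\CP^r$, whose fiber is the product of one component with $\RR$. The
$\TT$-map $Y_\sigma\to L\CP^r$ is therefore a weak equivalence, and
induces an isomorphism in Borel cohomology.

The space $(Y_\sigma)_{h\TT}$ is the mapping torus of $\sigma$ acting on
$Y_{h\TT}$, and $H^*_\TT(Y;\Lambda)=M\otimes\Lambda$ by lemma
\ref{le:free}. Its Wang sequence is an exact sequence of
$\Lambda[u]$-modules
\[
M^{*-1}\otimes\Lambda\xrightarrow{\Delta}M^{*-1}\otimes\Lambda\to
H^*(L\CP^r_{h\TT};\Lambda)\to
M^*\otimes\Lambda\xrightarrow{\Delta}M^*\otimes\Lambda .
\]
Since $M$ vanishes in odd degrees, this proves the proposition.
\end{proof}

\section{The string cohomology of $\CP^r$}
\label{sec:Main}

It remains to read off the answer. We fix a prime $p$ and use the index
sets of \cite{BO}, where they are called $\IF(r,p,2)$, $\IT(r,p,2)$ and
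$\IF'(r,p,2)$.

\begin{definition}
Put $\chi=0$ if $p\mid n$, and $\chi=1$ otherwise. Let
\begin{align*}
\IF&=\{2(rk+j)\ :\ k\geq 0,\ \chi\leq j\leq r,\ p\mid(nk+j)\}
\setminus\{0\},\\
\IT&=\{2(rk+j)\ :\ k\geq 0,\ \chi\leq j\leq r,\ p\nmid(nk+j)\},\\
\IF'&=
\begin{cases}
(\IF\setminus 2r\NN)\cup(2+2r\NN), & p\mid n,\\
\IF, & p\nmid n.
\end{cases}
\end{align*}
\end{definition}

\begin{theorem}[{\cite[theorem 13.7]{BO}}]\label{th:main}
For every $r\geq1$ and every prime $p$, the graded $\FF_p[u]$-module
$H^*(L\CP^r_{h\TT};\FF_p)$ is isomorphic to
\[
\FF_p[u]\oplus\bigoplus_{m\in\IF}\FF_p[u]f_{m}
\oplus\bigoplus_{m\in\IF'}\FF_p[u]f_{m-1}
\oplus\bigoplus_{m\in\IT}(\FF_p[u]/(u))\,t_{m-1},
\]
where $f_i$ and $t_i$ have degree $i$.
\end{theorem}

\begin{proof}
We apply proposition \ref{pr:Wang}. The element $b_0\in\ker\Delta$ gives
the first summand. By lemma \ref{le:Delta}, the rest of $\Delta$ is the
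direct sum of the maps $\FF_p[u]b_w\to\FF_p[u]b_{w-1}$ for $w\geq 1$.
Write $w=nk+j$ with $0\leq j\leq r$, and put $m=2(rk+j)$. The $w$th map
is multiplication by the factor in the table, and it contributes the
modules shown.
\begin{center}
\begin{tabular}{lllll}
\toprule
& case & factor & $\ker$ & $\Sigma\coker$\\
\midrule
(a) & $j>0$, $p\nmid w$ & unit times $u$ & $0$
& $(\FF_p[u]/(u))\,t_{m-1}$\\
(b) & $j>0$, $p\mid w$ & $0$ & $\FF_p[u]f_m$ & $\FF_p[u]f_{m-1}$\\
(c) & $j=0$, $p\mid n$ & $0$ & $\FF_p[u]f_m$ & $\FF_p[u]f_{m+1}$\\
(d) & $j=0$, $p\nmid n$ & unit & $0$ & $0$\\
\bottomrule
\end{tabular}
\end{center}
Distinct pairs $(k,j)$ with $1\leq j\leq r$ give distinct numbers $m$.
In case (a), $m$ runs through $\IT$. If $p\nmid n$, then in case (b) it
runs through $\IF=\IF'$, and we are done.

Suppose that $p\mid n$. In case (b) we then have $p\mid j$, so $j$ is
neither $r$ nor $1$. Thus $m$ runs through $\IF\setminus2r\NN$, and this
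set is disjoint from $2+2r\NN$. In case (c), $m$ runs through $2r\NN$.
This supplies the remaining indices $m\in\IF$ and $m+2\in\IF'$.
\end{proof}

The second form of the theorem follows from the first.

\begin{theorem}[{\cite[theorem 13.9]{BO}}]\label{th:main2}
For every $r\geq1$ and every prime $p$, the mod $p$ Serre spectral
sequence of $L\CP^r\to L\CP^r_{h\TT}\to B\TT$ has $E_3=E_\infty$. The
Poincar\'e series of $H^*(L\CP^r_{h\TT};\FF_p)$ is
\[
\frac{1}{1-t}\Big(1+\sum_{m\in\IF}t^m\Big),
\]
and for $p\mid(r+1)$ this equals
\[
\frac{1-t^{2(r+1)}}{(1-t)(1-t^{2r})(1-t^{2p})}.
\]
\end{theorem}

\begin{proof}
In this proof the coefficients are $\FF_p$. Put $X=L\CP^r$ and
$H=H^*(X_{h\TT})$. In each degree, $\Delta$ is an endomorphism of a
finite dimensional vector space, so $\dim H^{2i}=\dim H^{2i+1}$ by
proposition \ref{pr:Wang}. By theorem \ref{th:main} the even part of $H$
has Poincar\'e series $(1+\sum_{m\in\IF}t^m)/(1-t^2)$. Multiplication by
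$1+t$ gives the first formula. The second follows, because for $p\mid n$
\[
1+\sum_{m\in\IF}t^m=\sum_{k\geq0}\ \sum_{0\leq l<n/p}t^{2rk+2pl}
=\frac{1-t^{2n}}{(1-t^{2r})(1-t^{2p})}.
\]

For the collapse we only need the following consequence of theorem
\ref{th:main}: if $h\in H$ and $u^2h=0$, then $uh=0$. Let
$X_s=S^{2s+1}\times_\TT X$ be the part of $X_{h\TT}$ over
$\CP^s\subseteq\CP^\infty=B\TT$, so that $X_0=X$. The pair
$(X_{h\TT},X_s)$ is equivalent to the disc and sphere bundle pair of the
vector bundle $(\CC^{s+1}\times X)_{h\TT}$. By the Thom isomorphism,
$H^*(X_{h\TT},X_s)$ is the free $H$-module on the pullback $U_s$ of the
generator $u^{s+1}$ of $H^{2s+2}(\CP^\infty,\CP^s)$. The natural maps
\[
H^*(X_{h\TT},X_1)\to H^*(X_{h\TT},X_0)\to H
\]
send $U_1\mapsto uU_0\mapsto u^2$.

Let $y\in H^*(X)=E_2^{0,*}$ satisfy $d_2y=0$. This means that $y$
extends to a class $y'\in H^*(X_1)$. Write its coboundary as
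$\delta y'=hU_1$. By exactness $u^2h=0$, and hence $\delta y=uhU_0=0$.
So $y$ extends to $X_{h\TT}$ and is a permanent cycle. Finally,
$E_2=\FF_p[u]\otimes H^*(X)$ and the differentials are
$\FF_p[u]$-linear, so every $d_2$-cycle is a sum of classes $u^iy$ with
$d_2y=0$. Thus all $d_2$-cycles are permanent cycles, and
$E_3=E_\infty$.
\end{proof}

\begin{remark}
Over $\ZZ$, none of the factors in lemma \ref{le:Delta} vanishes. So
proposition \ref{pr:Wang} shows that the graded $\ZZ[u]$-module
$H^*(L\CP^r_{h\TT};\ZZ)$ is isomorphic to
\[
\ZZ[u]\ \oplus
\bigoplus_{\substack{k\geq0\\ 1\leq j\leq r}}
\Sigma^{2(rk+j)-1}\,\ZZ[u]/\big((nk+j)u\big)\ \oplus\
\bigoplus_{k\geq1}\Sigma^{2rk+1}\,\ZZ[u]/(n).
\]
\end{remark}

\end{document}
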